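\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\conf}{\mathcal{C}}
\newcommand{\AP}{\mathrm{AP}}

\title[When 4-APs force uncommonness]{The Abelian groups in which 4-term arithmetic progressions force uncommonness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
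Saad and Wolf asked whether a linear configuration that contains a 4-term arithmetic progression always admits a 2-coloring with fewer monochromatic instances than a random one. This is known in vector spaces over finite fields and in cyclic groups of prime order. We settle the question for all finite Abelian groups. In particular, the answer is positive in groups of odd order and in cyclic groups, but negative in $\Z_m^n$ for every even $m\geq 4$. The positive part comes from one random coloring that works for all configurations with $d$ points at once and saves a factor of $1-d^{-O(1)}$.
\end{abstract}
\maketitle

\section{Introduction}

A graph $H$ is \emph{common} if the number of monochromatic copies of $H$ in a 2-edge-coloring of a large complete graph is asymptotically minimized by coloring at random. Goodman \cite{Goodman} showed that the triangle is common, and Thomason \cite{Thomason} showed that $K_4$ is not, contrary to a conjecture of Erd\H{o}s. Enlarging $K_4$ does not help.

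\begin{theorem}[Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason \cite{JST}]
No common graph has a subgraph isomorphic to $K_4$.
\end{theorem}

Saad and Wolf \cite{SW} carried the notion over to linear configurations in finite Abelian groups. There the role of the triangle is played by the 3-term arithmetic progression (3-AP). The 4-AP is uncommon by work of Wolf \cite{Wolf}, who built on a construction of Gowers \cite{Gowers}. This led to the following problem.

\begin{question}[Saad and Wolf]\label{q:SW}
Does the presence of a 4-AP force a linear configuration to be uncommon?
\end{question}

In this paper we determine the finite Abelian groups in which it does.

A matrix $M\in\Z^{d\times r}$ induces on every finite Abelian group $G$ a \emph{system of forms} $\Phi=(\phi_1,\dots,\phi_d)$, where $\phi_i(w)=(Mw)_i$ for $w\in G^r$. The image of $\Phi$ in $G^d$ is a \emph{linear configuration}, and its elements are \emph{instances}. The system \emph{contains a $k$-AP} if $k$ of its forms, suitably ordered, take values in arithmetic progression at every $w$.

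\begin{definition}
For $f\colon G\to\R$, let $t_\Phi(f)=\E_{w\in G^r}\prod_{i=1}^d f(\phi_i(w))$. The system $\Phi$ is \emph{common} in $G$ if
\begin{equation}\label{eq:common}
t_\Phi(f)+t_\Phi(1-f)\geq 2^{1-d}
\end{equation}
for all $f\colon G\to\{0,1\}$, and \emph{uncommon} otherwise. It is \emph{fully common} if \eqref{eq:common} holds for all $f\colon G\to[0,1]$. The matrix $M$ is \emph{non-degenerate} along a sequence of groups if the proportion of instances with two equal entries tends to $0$.
\end{definition}

Non-degeneracy says exactly that $2^{1-d}$ is the limiting proportion of monochromatic instances in a uniformly random coloring. It is therefore implicit in Question~\ref{q:SW}.

Versteegen \cite{V} answered the question positively in $\F_p^n$ for $p\geq5$ and large $n$, and in $\Z_p$ for large primes $p$. Independently, Kam\v{c}ev, Liebenau and Morrison \cite{KLM} did so in $\F_q^n$ for odd $q$, with any four distinct forms in two variables in place of the 4-AP; see also Altman \cite{Altman}. For large primes, Altman and Liebenau \cite{AL} and Dong, Li and Zhao \cite{DLZ} extended this to minimal subsystems of two equations in an even number of variables. All these theorems concern vector spaces, and their bounds depend on the field or on the coefficients. They can be pulled back from a large quotient in which the forms stay distinct. But this says nothing about $\Z_4^n$ or $\Z_9^n$, or about configurations in $\Z_{25}^n$ that have two forms congruent mod $5$.

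Our first result holds in every Abelian group, finite or not, and does not refer to a configuration.

\begin{theorem}\label{thm:universal}
There is an absolute constant $c>0$ with the following property. For every Abelian group $G$ and every $d\geq4$ there is a random 2-coloring of $G$ such that
\[
\mathbf{P}(X\text{ is monochromatic})\leq\bigl(1-cd^{-33}\bigr)2^{1-d}
\]
for every $d$-element set $X\subseteq G$ that has four distinct elements in arithmetic progression and on which $x\mapsto 2x$ is injective.
\end{theorem}

Linearity of expectation gives the following at once.

\begin{corollary}\label{cor:family}
Let $\conf\subseteq G^d$ be a finite non-empty set of tuples, each having four entries in arithmetic progression. Let $\delta$ be the proportion of $v\in\conf$ with $2v_i=2v_j$ for some $i\neq j$. Then in some 2-coloring of $G$ the proportion of monochromatic tuples in $\conf$ is at most $(1-cd^{-33})2^{1-d}+\delta$.
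\end{corollary}

For $d$ distinct forms containing a 4-AP in $G=\F_p^n$ or $G=\Z_p$, we have $\delta\leq\binom d2/|G|$. Such a system is therefore uncommon as soon as $|G|\geq 2^dd^{35}/c$, whatever $p$ and the coefficients are. This threshold is optimal up to the polynomial factor, since for $d\leq p\leq2^{d-1}$ the constant instances alone make the $d$-AP common in $\Z_p$. The corollary also applies to the instances lying in an interval of integers, or in any other finite set. For dilates of a one-dimensional pattern in an interval, uncommonness was recently proved by Yang and Mao \cite{YM}.

The factor $2$ in Theorem~\ref{thm:universal} reflects a real obstruction. Say that a sequence $(G_n)$ of finite Abelian groups has \emph{limit exponent} $m\geq0$ if, for each integer $s$, the size of $sG_n$ is bounded when $m\mid s$ and tends to infinity otherwise. Every sequence has a subsequence with a limit exponent. Indeed, a diagonal argument makes each sequence $|sG_n|$ bounded or divergent to infinity, and the integers $s$ of the first kind form a subgroup of $\Z$. For example, $(\Z_m^n)$ has limit exponent $m$, and $(\Z_n)$ has limit exponent $0$. For groups of odd order the limit exponent is odd or $0$.

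If $m\in\{1,2,3\}$, then no matrix containing a 4-AP is non-degenerate. Our main theorem answers Question~\ref{q:SW} in all other cases.

\begin{theorem}\label{thm:main}
Let $(G_n)$ be a sequence of finite Abelian groups with limit exponent $m$.
\begin{enumerate}
\item If $m$ is odd or $0$, then every non-degenerate matrix containing a 4-AP is uncommon in $G_n$ for all large $n$. If it has $d$ rows, then for large $n$ there is a coloring in which the proportion of monochromatic instances is at most $(1-\frac c2d^{-33})2^{1-d}$.
\item If $m\geq4$ is even, then there is a non-degenerate matrix whose system of forms is injective, contains a 4-AP and is fully common in every $G_n$.
\end{enumerate}
\end{theorem}

The example in (ii) satisfies all the hypotheses on the forms that are made in \cite{V}. For even $m\geq8$ the 4-AP itself is uncommon by Corollary~\ref{cor:family}, so it is the passage to larger configurations that fails. In $\Z_m^n$ we can say exactly how long a progression must be to force uncommonness.

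\begin{theorem}\label{thm:long}
Let $4\leq k\leq m$, and let $2^a$ be the largest power of $2$ dividing $m$. If $k>3\cdot2^a$, then every matrix whose forms on $\Z_m^n$ are distinct and contain a $k$-AP is uncommon in $\Z_m^n$ for large $n$. If $k\leq3\cdot2^a$, then some such matrix is fully common in $\Z_m^n$ for all $n$.
\end{theorem}

Theorem~\ref{thm:universal} extends to other patterns of four points, even with endomorphisms as coefficients.

\begin{theorem}\label{thm:general}
There is an absolute constant $c'>0$ with the following property. Let $a_1,\dots,a_6$ be endomorphisms of an Abelian group $G$, and let $d\geq 4$. Consider the $d$-element sets $X\subseteq G\setminus\{0\}$ such that every $a_i$ is injective on $X\cup\{0\}$ and
\[
a_1x_1+a_2x_2+a_3x_3=a_4x_2+a_5x_3+a_6x_4=0
\]
for some distinct $x_1,\dots,x_4\in X$. There is a random 2-coloring of $G$ in which each of these sets is monochromatic with probability at most $(1-c'd^{-78})2^{1-d}$.
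\end{theorem}

Four pairwise independent forms in two variables over $\F_q$ satisfy two such equations with non-zero coefficients. We thus recover the main case of the theorem in \cite{KLM}, now also for even $q$ and with bounds depending only on $d$. Finally, the relative saving in these results must decay polynomially in $d$.

\begin{proposition}\label{prop:limit}
For every large $d\equiv1\pmod 3$ there is a matrix with $d$ rows, distinct modulo every $m\geq4$, which contains a 4-AP and satisfies
\[
t_\Phi(f)+t_\Phi(1-f)\geq\bigl(1-O(d^{-2})\bigr)2^{1-d}
\]
for all finite Abelian groups $G$ and all $f\colon G\to[0,1]$. The implied constant is absolute.
\end{proposition}

Section~\ref{sec:prelim} collects some tools. In Section~\ref{sec:universal} we construct the random colorings and prove Theorems~\ref{thm:universal}, \ref{thm:main}(i) and~\ref{thm:general}. Section~\ref{sec:even} contains the proof of Theorem~\ref{thm:main}(ii), and Section~\ref{sec:long} that of Theorem~\ref{thm:long}. Proposition~\ref{prop:limit} is proved in Section~\ref{sec:limit}.

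\section{Preliminaries}\label{sec:prelim}

We write $\E$ for an average over a finite set and $\Ex$ for the expectation in a random construction. The system $(x+iy)_{0\leq i<k}$ is denoted by $\AP_k$. The \emph{disjoint union} of several systems lists their forms in disjoint sets of variables, so its value of $t_\Phi(f)$ is the product of their values. Whenever $f\colon G\to[0,1]$ is a function on a finite group, we put
\[
\alpha=\E f,\qquad u=f-\alpha.
\]
Thus $|u|\leq1$, and replacing $f$ by $1-f$ replaces $u$ by $-u$.

\subsection{Converting random maps to colorings}
Given a random function $h\colon G\to[-1,1]$, color each $x$ red with probability $(1+h(x))/2$ and blue otherwise, independently once $h$ is chosen. Expanding the products, as in \cite{Thomason,JST}, gives for every $d$-element set $X$
\begin{equation}\label{eq:excess}
\mathbf{P}(X\text{ is monochromatic})=2^{1-d}\bigl(1+e_h(X)\bigr),\qquad
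e_h(X)=\sum_{\substack{\emptyset\neq I\subseteq X\\ |I|\text{ even}}}\Ex\prod_{x\in I}h(x).
\end{equation}
A \emph{random character} $\gamma$ of $G$ is one drawn from the Haar probability measure on the compact dual group. It satisfies $\Ex\gamma(x)=0$ for all $x\neq0$.

\subsection{Progressions and boxes in dense sets}
We use the density Hales--Jewett theorem of Furstenberg and Katznelson \cite{FK}: for all $k$ and $\delta>0$ there is an $\ell$ such that every subset of $\{0,\dots,k-1\}^\ell$ of density at least $\delta$ contains a combinatorial line. Such a line consists of the $k$ words obtained by letting the coordinates in a non-empty set vary together and fixing the others. The averaging argument of Varnavides \cite{Var} gives a standard consequence.

\begin{lemma}\label{lem:dhj}
For every $k$ there is $\kappa_k\in(0,1]$ such that $t_{\AP_k}(f)\geq\kappa_k$ for all finite Abelian groups $G$ and all $f\colon G\to[0,1]$ with $\alpha\geq1/4$.
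\end{lemma}

\begin{proof}
The set $A=\{f\geq1/8\}$ has density at least $1/8$. Take $\ell$ as above for $\delta=1/16$, and choose $x,y_1,\dots,y_\ell\in G$ uniformly and independently. The set of words $w$ with $x+\sum_i w_iy_i\in A$ has expected density at least $1/8$. With probability at least $1/16$ its density is at least $1/16$, and then it contains a line. There are at most $(k+1)^\ell$ lines, and each is mapped to a uniformly random $k$-AP. Hence $t_{\AP_k}(f)\geq8^{-k}(k+1)^{-\ell}/16$.
\end{proof}

For subgroups $H_1,H_2$ of $G$, define the \emph{box average}
\[
Q_{H_1,H_2}(f)=\E_{x\in G,\,a\in H_1,\,b\in H_2}f(x)f(x+a)f(x+b)f(x+a+b).
\]

\begin{lemma}\label{lem:box}
Let $Q=Q_{H_1,H_2}$ and $f\colon G\to[0,1]$. Then $0\leq Q(u)\leq1$ and $Q(f)\geq\alpha^4e^{Q(u)/7}$.
\end{lemma}

\begin{proof}
All norms are $L^2$-norms for uniform probability measures. For a real function $g$, let $R_g(x,a)=\E_b\,g(x+b)g(x+a+b)$. Then $Q(g)=\|R_g\|^2$, which gives the first claim. Let $u_1(x)=\E_au(x+a)$ and $u_2(x)=\E_bu(x+b)$. Since $\E R_f=\alpha^2+\|u_1\|^2$, we have
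\[
D:=Q(f)-\alpha^4=\|R_f-\alpha^2\|^2+2\alpha^2\|u_1\|^2.
\]
Exchanging the subgroups shows that also $D\geq2\alpha^2\|u_2\|^2$. The identity
\[
R_u(x,a)=R_f(x,a)-\alpha^2-\alpha u_2(x)-\alpha u_2(x+a)
\]
now gives $\|R_u\|\leq(1+\sqrt2)\sqrt D$, so $Q(u)\leq6D$. Thus $Q(f)\geq\alpha^4(1+Q(u)/6)\geq\alpha^4e^{Q(u)/7}$.
\end{proof}

\subsection{A criterion for commonness}
Our common systems will be disjoint unions, so it is convenient to estimate logarithms.

\begin{lemma}\label{lem:log}
Let $\kappa\in(0,1]$, $\xi\in\R$ and $\theta\in[0,1]$. If $s\geq\max(\kappa,1+\xi+\theta)$, then
\[
\log s\geq\xi+\theta/3-\bigl(4+4\log(1/\kappa)\bigr)\xi^2.
\]
\end{lemma}

\begin{proof}
If $|\xi|>1/2$, the right-hand side is at most $\log\kappa$. Otherwise
$\log s\geq\log(1+\xi)+\theta/(1+\xi+\theta)\geq\xi-\xi^2+\theta/3$.
\end{proof}

The next lemma lets cubic terms cancel between the two colors.

\begin{lemma}\label{lem:criterion}
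Let $\Phi$ be a system of $d\geq5$ forms on $G$. Suppose that each $f\colon G\to[0,1]$ is assigned a real number $T(f)$, with $|T(f)|\leq d/10$ and $T(1-f)=-T(f)$, such that
\[
t_\Phi(f)\geq\alpha^d\exp\bigl(T(f)/\alpha^3\bigr)\qquad\text{whenever }\alpha\geq1/4.
\]
Then $\Phi$ is fully common in $G$.
\end{lemma}

\begin{proof}
We may assume $\alpha\geq1/2$. If $\alpha>3/4$, then $2^dt_\Phi(f)\geq(3/2)^de^{-d/4}\geq2$. Otherwise the hypothesis applies to both $f$ and $1-f$. Put $s=2\alpha$. From $e^z\geq1+z$ and $z\log z\geq z-1$ we get
\[
2^dt_\Phi(f)\geq s^3\exp\Bigl((d-3)\log s+\frac{8T(f)}{s^3}\Bigr)\geq1+\frac d3(s^3-1)+8T(f).
\]
Add the corresponding bound for $1-f$ and use $s^3+(2-s)^3\geq2$.
\end{proof}

\section{A coloring that works for all configurations}\label{sec:universal}

The constructions in \cite{Gowers,Wolf,V} mute unwanted subconfigurations with quadratic phases. In general groups this is not enough. On $\Z_{25}^n$, for instance, a quadratic phase is linear on each coset of $5\Z_{25}^n$, so it cannot mute additive quadruples inside these cosets.

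We instead add up $N$ independent random functions. This multiplies both third and fourth correlations by $N$, so after rescaling the third correlations are far larger than the fourth. We then regard a 4-AP as two 3-APs that share two points, and turn this excess into a negative term of even degree. Playing a cubic term against a linear one recalls Sidorenko's proof \cite{Sid} that a triangle with a pendant edge is uncommon. Random Fourier series were introduced to this subject by Fox, Pham and Zhao \cite{FPZ} and are also used in \cite{AL,DLZ}.

Let $\Lambda=-\Lambda$ be a non-empty set of at most $12$ endomorphisms of $G$. For a random character $\gamma$, put
\begin{equation}\label{eq:g}
g(x)=\E_{a\in\Lambda}\gamma(ax)\in[-1,1].
\end{equation}
For a finite set $B\subseteq G$, let $\mu(B)=\Ex\prod_{x\in B}g(x)$, with $\mu(\emptyset)=1$. Then $\mu(B)$ is the proportion of tuples $(a_x)\in\Lambda^B$ with $\sum_{x\in B}a_xx=0$. In particular $0\leq\mu(B)\leq1$.

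Call $X$ \emph{separated} if $\mu(B)=0$ for all $B\subseteq X$ of size $1$ or $2$. Every $a\in\Lambda$ is injective on a separated set, because $-a\in\Lambda$. A \emph{diamond} is a set of four distinct elements $x_1,\dots,x_4$ with $\mu(\{x_1,x_2,x_3\})>0$ and $\mu(\{x_2,x_3,x_4\})>0$. Both numbers are then at least $12^{-3}>2^{-11}$.

\begin{proposition}\label{prop:diamond}
Let $c=2^{-284}$, $d\geq4$ and $\rho\in(0,1]$. There is a random function $h\colon G\to[-\rho,\rho]$ such that $e_h(X)\leq-c\rho^4d^{-33}$ for every separated $d$-element set $X$ containing a diamond.
\end{proposition}

\begin{proof}
Set
\[
L=2^{23}d^3,\qquad N=L^4,\qquad\beta=\frac{\rho}{3N}.
\]
Let $g_0,\dots,g_N$ be independent copies of \eqref{eq:g}, and define
\[
S=g_1+\dots+g_N,\qquad h=\beta\bigl((1+g_0)S-Lg_0\bigr).
\]
Then $|h|\leq\beta(2N+L)\leq\rho$. Since $g_0$ and $S$ are independent, every $I\subseteq X$ satisfies
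\begin{equation}\label{eq:moment}
\Ex\prod_{x\in I}h(x)=\beta^{|I|}\sum_{J\subseteq I}(-L)^{|I\setminus J|}\,\sigma(J)\,\omega(I,J),
\end{equation}
where
\[
\sigma(J)=\Ex\prod_{x\in J}S(x),\qquad
\omega(I,J)=\sum_{U\subseteq J}\mu\bigl(U\cup(I\setminus J)\bigr)\in[0,2^{|J|}].
\]
Expand the product in $\sigma(J)$ and group the points of $J$ according to which $g_j$ they select. This gives
\[
\sigma(J)=\sum_\pi N(N-1)\cdots(N-|\pi|+1)\prod_{B\in\pi}\mu(B),
\]
where $\pi$ runs over the partitions of $J$. As $X$ is separated, only partitions whose blocks all have size at least $3$ contribute. Hence $\sigma(J)=0$ for $|J|\in\{1,2\}$, $\sigma(J)=N\mu(J)$ for $|J|\in\{3,4\}$, and always $0\leq\sigma(J)\leq|J|!\,N^{|J|/3}$.

\medskip\noindent\textbf{Sets of size 2.} In \eqref{eq:moment} only $J=\emptyset$ can contribute, and $\omega(I,\emptyset)=\mu(I)=0$.

\medskip\noindent\textbf{Sets of size 4.} The terms $J=\emptyset$ and $J=I$ together contribute at most
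\[
\beta^4(L^4+16N)\mu(I)=17\beta^4N\mu(I).
\]
For fixed $a_1,\dots,a_4\in\Lambda$, the equation $\sum_ia_ix_i=0$ has at most $d^3$ solutions in $X^4$, since $a_4$ is injective on $X$. Thus the sum of $\mu(I)$ over all four-element sets $I\subseteq X$ is at most $d^3/24$.

Every term with $|J|=3$ is non-positive. If $I=\{x_1,\dots,x_4\}$ is a diamond and $J=\{x_1,x_2,x_3\}$, then $\sigma(J)\geq2^{-11}N$. Taking $U=\{x_2,x_3\}$ shows that $\omega(I,J)\geq2^{-11}$. The total contribution of the four-element sets to $e_h(X)$ is therefore at most
\[
\beta^4N\Bigl(\frac{17}{24}d^3-2^{-22}L\Bigr)\leq-\beta^4Nd^3=-\frac{\rho^4d^3}{81N^3}.
\]

\medskip\noindent\textbf{Sets of size $j\geq6$.} The modulus of \eqref{eq:moment} is at most
\[
\beta^jj!\,(2N^{1/3}+L)^j\leq j!\,(\rho N^{-2/3})^j.
\]
There are at most $d^j/j!$ sets of size $j$. Together these sets contribute at most $\sum_{j\geq6}(d\rho N^{-2/3})^j\leq2\rho^4d^6N^{-4}$.

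\medskip
Since $N\geq324d^3$, we conclude that $e_h(X)\leq-\rho^4d^3/(162N^3)\leq-c\rho^4d^{-33}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Work in $G\times\Z$ with $\Lambda=\{\pm1,\pm2\}$, and identify $x\in G$ with $(x,1)$. We have $a(x,1)\neq0$ for all $a\in\Lambda$. If $a(x,1)+b(y,1)=0$ with $a,b\in\Lambda$, then $b=-a$, and so $2x=2y$. Every set $X$ as in the theorem is therefore separated.

A 4-AP is a diamond, because $x_1-2x_2+x_3=x_2-2x_3+x_4=0$ also holds in $G\times\Z$. Apply Proposition~\ref{prop:diamond} with $\rho=1$, and then \eqref{eq:excess}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $i\neq j$, let $s_{ij}$ be the greatest common divisor of the entries of the difference of rows $i$ and $j$. For uniformly random $w$, the element $\phi_i(w)-\phi_j(w)$ is uniform on $s_{ij}G_n$. So non-degeneracy means that $m$ divides no $s_{ij}$, that is, that the rows are distinct mod $m$. If $m$ is odd or $0$, then it divides no $2s_{ij}$ either. In Corollary~\ref{cor:family} we thus have $\delta\leq\sum_{i<j}|2s_{ij}G_n|^{-1}\to0$.
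\end{proof}

For equations that are not translation invariant we cannot pass to $G\times\Z$, and we must deal with sets that are not separated. For these we obtain a saving in degree two, in the spirit of the treatment of proportional forms in \cite{V}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\Lambda=\{\pm a_1,\dots,\pm a_6\}$ and $\lambda=|\Lambda|$. Define $\varepsilon,q>0$ by $\varepsilon^2=2^{-17}cd^{-41}$ and $q=2^{-16}\varepsilon^2$, so that $qcd^{-37}=2d^4\varepsilon^4$.

Choose $(\zeta_a)_{a\in\Lambda}$ uniformly on the unit circle, independently except that $\zeta_{-a}=\overline{\zeta_a}$. If $a=-a$, choose $\zeta_a$ uniformly from $\{\pm1\}$. The numbers $z_a=\zeta_a-\E_{b\in\Lambda}\zeta_b$ satisfy
\[
z_{-a}=\overline{z_a},\qquad|z_a|\leq2,\qquad\Ex z_a\overline{z_b}=-1/\lambda\quad(a\neq b).
\]
With an independent random character $\gamma$, put $h'(x)=\frac\varepsilon2\E_{a\in\Lambda}z_a\gamma(ax)\in[-\varepsilon,\varepsilon]$.

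Let $X$ be as in the theorem, and let $x,y\in X$ be distinct. Since $ax\neq ay$ for all $a\in\Lambda$,
\[
\Ex h'(x)h'(y)=-\frac{\varepsilon^2}{4\lambda^3}\bigl|\{(a,b)\in\Lambda^2:ax=by\}\bigr|\leq0.
\]
The sets of size at least four contribute at most $d^4\varepsilon^4$ to $e_{h'}(X)$, so $e_{h'}(X)\leq d^4\varepsilon^4$. We have $\mu(\{x\})=0$ for all $x\in X$. So if $X$ is not separated, then $ax=by$ for some distinct $x,y\in X$ and $a,b\in\Lambda$. As $4\lambda^3\leq2^{13}$, in that case $e_{h'}(X)\leq-8q+d^4\varepsilon^4$.

Take $h$ from Proposition~\ref{prop:diamond} with $\rho=1/d$. The set $X$ contains a diamond, so $e_h(X)\leq-cd^{-37}$ if $X$ is separated. In any case $e_h(X)\leq(1+1/d)^d-1<2$.

Let $h''$ equal $h$ with probability $q$ and $h'$ otherwise. If $X$ is separated, then $e_{h''}(X)\leq-qcd^{-37}+d^4\varepsilon^4$. If not, then $e_{h''}(X)\leq2q-8q(1-q)+d^4\varepsilon^4$. Both bounds are at most $-d^4\varepsilon^4=-2^{-34}c^2d^{-78}$, and \eqref{eq:excess} completes the proof.
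\end{proof}

\section{Common configurations in groups of even exponent}\label{sec:even}

An element of order two can be added to every other term of a progression without destroying it. This allows a single application of the Cauchy--Schwarz inequality to bound the contribution of a 4-AP by a box average, with no loss in the exponent. Sufficiently many boxes then outweigh the 4-AP. A related strategy for graphs, in which a large bipartite part enforces quasirandomness, is due to Kr\'al', Volec and Wei \cite{KVW}.

Throughout this section $m\geq4$ is even and $G$ is a finite Abelian group with $|mG|\leq R$. We write $s=m/2$ and $Q=Q_{2G,sG}$. For $f\colon G\to[0,1]$, let
\[
\Delta=Q(u),\qquad T=\sum_{\substack{I\subseteq\{0,1,2,3\}\\|I|=3}}\E_{x,y}\prod_{i\in I}u(x+iy).
\]

\begin{lemma}\label{lem:dominate}
We have $|T|\leq4\sqrt{R\Delta}$ and $t_{\AP_4}(f)\geq\alpha^4+\alpha T-R\Delta$.
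\end{lemma}

\begin{proof}
The subgroup $H=\{b\in sG:2b=0\}$ has index $|mG|\leq R$ in $sG$. For each fixed $b$,
\[
\E_{x\in G,\,a\in2G}\,u(x)u(x+a)u(x+b)u(x+a+b)=\E_x\bigl(\E_{a\in2G}\,u(x+a)u(x+a+b)\bigr)^2\geq0.
\]
Averaging over $b\in H$ and over $b\in sG$ therefore gives $Q_{2G,H}(u)\leq R\Delta$. In other words, the function $F(x,y)=\E_{b\in H}u(x+b)u(x+2y+b)$ satisfies $\E F^2\leq R\Delta$.

For $b,b'\in H$, the tuple
\[
(x+b,\ x+y+b',\ x+2y+b,\ x+3y+b')
\]
is the 4-AP with first term $x+b$ and difference $y+b+b'$. It is uniformly distributed when $(x,y)$ is. Averaging over $b$ and $b'$ gives
\[
|t_{\AP_4}(u)|=|\E_{x,y}F(x,y)F(x+y,y)|\leq R\Delta.
\]
Each three-element set $I$ contains $\{0,2\}$ or $\{1,3\}$. The same averaging, together with $|u|\leq1$, bounds the modulus of its term in $T$ by $\E|F|\leq\sqrt{R\Delta}$.

Finally, expand $t_{\AP_4}(\alpha+u)$. The linear terms vanish. The quadratic terms are non-negative, because $\E_{x,y}u(x+iy)u(x+jy)=\E_x(\E_yu(x+(j-i)y))^2$.
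\end{proof}

The obvious parametrization of a box need not be injective, so we add four forms. Let $\Psi$ be the system in the variables $x,w_1,\dots,w_4$ given by
\[
\Psi=(w_1,\,w_2,\,w_3,\,w_4,\,x,\,x+a,\,x+b,\,x+a+b),\qquad a=2(w_1-w_2),\quad b=s(w_3-w_4).
\]

\begin{lemma}\label{lem:psi}
We have $t_\Psi(f)\geq\alpha^8e^{\Delta/7}$.
\end{lemma}

\begin{proof}
Put $\nu(y)=\E_wf(w)f(w+y)\geq0$ and $D(a,b)=\E_xf(x)f(x+a)f(x+b)f(x+a+b)$. Then
\[
t_\Psi(f)=\E_{y,z}\,\nu(y)\nu(z)D(2y,sz).
\]
Every character $\chi$ satisfies $\E_y\nu(y)\chi(y)=|\E_yf(y)\chi(y)|^2\geq\alpha^2\E_y\chi(y)$. For fixed $b$, the function $D(\cdot,b)$ is the autocorrelation of $x\mapsto f(x)f(x+b)$, and hence is a non-negative combination of characters. It follows that
\[
\E_y\nu(y)D(2y,b)\geq\alpha^2\E_yD(2y,b).
\]
We use this with $b=sz$, and then argue in the same way in the variable $z$. This gives $t_\Psi(f)\geq\alpha^4Q(f)$, and Lemma~\ref{lem:box} finishes the proof.
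\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $R=\sup_n|mG_n|$. Let $\Phi$ be the disjoint union of $\AP_4$ and $\ell$ copies of $\Psi$, so that $d=8\ell+4$. This system is injective and contains a 4-AP. None of $1,2,3,s$ is divisible by $m$, so its rows are distinct mod $m$. Hence it is non-degenerate.

Let $f\colon G_n\to[0,1]$ have $\alpha\geq1/4$. By Lemmas~\ref{lem:dhj} and~\ref{lem:dominate},
\[
t_{\AP_4}(f)/\alpha^4\geq\max(\kappa_4,1+\xi),\qquad\xi=T/\alpha^3-R\Delta/\alpha^4.
\]
Since $T^2\leq16R\Delta$ and $\Delta\leq1$, we have $\xi^2=O_R(\Delta)$. Lemma~\ref{lem:log} with $\theta=0$ gives a constant $K$, depending only on $R$, such that
\[
t_{\AP_4}(f)\geq\alpha^4\exp(T/\alpha^3-K\Delta).
\]
Choose $\ell\geq\max(7K,5)$. By Lemma~\ref{lem:psi}, $t_\Phi(f)\geq\alpha^d\exp(T/\alpha^3)$. Moreover $|T|\leq4\leq d/10$, and $T$ changes sign when $f$ is replaced by $1-f$. Lemma~\ref{lem:criterion} shows that $\Phi$ is fully common in $G_n$.
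\end{proof}

\section{Longer progressions}\label{sec:long}

The condition $k>3\cdot2^a$ says that $P=\{0,\dots,k-1\}$ has four elements in one residue class mod $2^a$. If it does, we can avoid the elements of order two. If it does not, then every subset of $P$ with at least four elements can be split as in Lemma~\ref{lem:dominate}.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Write $G=\Z_m^n=V\times W$, where $V$ is a $2$-group and $W=2^aG$ has odd order.

\medskip\noindent\textbf{Case 1: $k>3\cdot2^a$.} Every instance contains a 4-AP whose difference lies in $W$. Map $G$ to $\Z^V\times W$ by $(v,w)\mapsto(1_{\{v\}},w)$. This map is injective and preserves such progressions, and its target has no element of order two. The forms are distinct, so the proportion of instances with two equal entries is at most $\binom d22^{-n}$. Apply Corollary~\ref{cor:family} to the image of the configuration and pull the coloring back to $G$.

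\medskip\noindent\textbf{Case 2: $k\leq3\cdot2^a$.} Now $m$ is even. Let $H=\frac m2G$. For non-empty $C\subseteq P$, let $\Psi_C$ consist of the forms $x+iy$ and $x+iy+\frac m2z$ with $i\in C$. Let
\[
\Psi_0=(x,\ x+ty,\ x+tz,\ x+ty+tz),
\]
where $t=2^a$ if $m\neq2^a$ and $t=1$ otherwise. Each of these systems has distinct forms. Given $f\colon G\to[0,1]$, put
\[
F_C(x,y)=\E_{b\in H}\prod_{i\in C}u(x+iy+b),\qquad\Delta_C=\E F_C^2,\qquad
\delta_j=t_{\Psi_0}(u)+\sum_{1\leq|C|\leq j}\Delta_C.
\]
Thus $0\leq\delta_0\leq\delta_1\leq\dots\leq\delta_k\leq2^k$.

If $m=2^a$, let $T=0$. Otherwise let $T=\E_{x\in G,\,y\in W}u(x-y)u(x)u(x+y)$. In the latter case the Cauchy--Schwarz inequality gives
\[
T^2\leq\E_{x\in G,\,y,y'\in W}\,u(x-y)u(x-y')u(x+y')u(x+y)=\delta_0,
\]
because $(y-y',y+y')$ is uniform on $W^2$. So $T^2\leq\delta_0$ in both cases.

We next estimate $\E F_C$. Suppose that $C$ lies in one residue class mod $2^a$, so that $|C|\leq3$. If $|C|=1$, then $\E F_C=0$. If $|C|=2$, then $\E F_C\geq0$, as in the proof of Lemma~\ref{lem:dominate}. If $|C|=3$, then $C$ is a progression of difference $2^a$, we have $m\neq2^a$, and $\E F_C=T$.

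Suppose instead that $C$ meets several classes mod $2^a$. Let $j<a$ be maximal such that $C$ lies in one class mod $2^j$. Then $C$ splits into two non-empty classes $C_0,C_1$ mod $2^{j+1}$. Fix $i_0\in C_0$. Each $b\in H$ can be written as $2^jz$ with $z\in G$. The substitution $(x,y)\mapsto(x-i_0z,y+z)$ adds $b$ to $x+iy$ for $i\in C_1$ and leaves it unchanged for $i\in C_0$. By also translating $x$, we can shift the two classes by independent elements of $H$. Hence
\[
|\E F_C|=|\E F_{C_0}F_{C_1}|\leq\delta_{|C|-1}.
\]

From now on assume $\alpha\geq1/4$. The positive constants $K_1,K_2$ below depend only on $k$. Let $Z_C=\sum_{\emptyset\neq D\subseteq C}\alpha^{-|D|}F_D$, and let $n_C$ be the number of three-element subsets of $C$ lying in one class mod $2^a$. The preceding estimates and the inequality $(v+w)^2\geq v^2/2-w^2$ give
\[
\E Z_C\geq n_CT/\alpha^3-K_1\delta_{|C|-1},\qquad\E Z_C^2\geq\Delta_C/2-K_1\delta_{|C|-1}.
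\]
Expanding $f=\alpha+u$ shows that
\[
t_{\AP_k}(f)=\alpha^k(1+\E Z_P),\qquad t_{\Psi_C}(f)=\alpha^{2|C|}\,\E(1+Z_C)^2.
\]
By the Cauchy--Schwarz inequality and $f\leq1$, we also have $t_{\Psi_C}(f)\geq t_{\AP_k}(f)^2\geq\kappa_k^2$. Apply Lemma~\ref{lem:log}, with $\theta=0$ for $\AP_k$ and $\theta=\Delta_C/2$ for $\Psi_C$. Using $T^2\leq\delta_0$ and $\delta_j\leq2^k$ to bound $\xi^2$, we obtain the first two of the following inequalities. The third is Lemma~\ref{lem:box}.
\begin{align*}
t_{\AP_k}(f)&\geq\alpha^k\exp\bigl(n_PT/\alpha^3-K_2\delta_{k-1}\bigr),\\
t_{\Psi_C}(f)&\geq\alpha^{2|C|}\exp\bigl(2n_CT/\alpha^3+\Delta_C/6-K_2\delta_{|C|-1}\bigr),\\
t_{\Psi_0}(f)&\geq\alpha^4\exp(\delta_0/7).
\end{align*}

Let $\Phi$ be the disjoint union of $\AP_k$, of $\ell_{|C|}$ copies of $\Psi_C$ for every $C$ with $1\leq|C|\leq k-1$, and of $\ell_0$ copies of $\Psi_0$. Choose $\ell_{k-1},\dots,\ell_1,\ell_0$ in this order so that
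\[
\ell_j\geq7K_2\Bigl(1+\sum_{j<i<k}\binom ki\ell_i\Bigr).
\]
When the inequalities are multiplied, $\delta_0$ and every $\Delta_C$ receive a non-negative coefficient in the exponent. Hence $t_\Phi(f)\geq\alpha^d\exp(NT/\alpha^3)$, where $d$ is the number of forms and $N\geq0$ is an integer that does not depend on $f$, $n$ or $\ell_0$. Increase $\ell_0$ until $d\geq10N+5$. Lemma~\ref{lem:criterion}, applied with $T(f)=NT$, shows that $\Phi$ is fully common.
\end{proof}

\section{Limits on the saving}\label{sec:limit}

In groups of odd order no surrounding configuration can cancel the saving that a 4-AP provides. It can, however, make the saving small.

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Write $d=3\ell+4$. Let $\Phi$ be the disjoint union of $\AP_4$ and the system $(x+iy_j)_{1\leq i\leq3,\,1\leq j\leq\ell}$. For $f\colon G\to[0,1]$, put
\[
S(x)=\E_yf(x+y)f(x+2y)f(x+3y),\qquad\tau=\E S=t_{\AP_3}(f).
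\]
Then $t_\Phi(f)=\E(fS)\cdot\E S^\ell$.

Suppose $\alpha\geq1/4$, so that $\tau\geq\E(fS)\geq\kappa_4$. Let $Z=S/\tau-1$ and $z=\E|Z|$. We have $\E(fS)\geq\alpha\tau\max(\kappa_4,1-4z)$. Write $Z_+=\max(Z,0)$. Since $Z\geq-1$, we have $(1+Z)^\ell\geq1+\ell Z+\binom\ell2Z_+^2$. As $\E Z=0$ and $\E Z_+=z/2$, it follows that
\[
\E S^\ell\geq\tau^\ell(1+Az^2),\qquad A=\ell(\ell-1)/8.
\]
If $z\leq1/8$, then $(1-4z)(1+Az^2)\geq1-4z+Az^2/2\geq1-8/A$. If $z>1/8$, then $\kappa_4(1+Az^2)\geq1$ for large $\ell$. In either case
\begin{equation}\label{eq:book}
2^dt_\Phi(f)\geq(1-8/A)(2\alpha)(8\tau)^{\ell+1}.
\end{equation}

Now let $f$ be arbitrary. We may assume that $2\alpha=1+\sigma$ with $\sigma\geq0$. Put $v=8t_{\AP_3}(f)$ and $v'=8t_{\AP_3}(1-f)$. When $v+v'$ is expanded in $u$, the cubic terms cancel and the quadratic terms are non-negative. Hence $v+v'\geq2+6\sigma^2$.

If $\sigma>1/2$, then $v'\leq8(1-\alpha)<2$. So $v\geq3/2$, and \eqref{eq:book} alone proves the claim. Otherwise \eqref{eq:book} applies to both colors. The inequality of arithmetic and geometric means gives
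\[
(1+\sigma)v^{\ell+1}+\frac1{1+\sigma}+(\ell-1)\geq(\ell+1)v,
\]
and likewise for $-\sigma$ and $v'$. Adding the two inequalities yields
\[
(1+\sigma)v^{\ell+1}+(1-\sigma)(v')^{\ell+1}\geq4+6(\ell+1)\sigma^2-\frac2{1-\sigma^2}\geq2.
\]
Thus $t_\Phi(f)+t_\Phi(1-f)\geq(1-8/A)2^{1-d}$.
\end{proof}

Let $\eta(d)$ be the supremum of the numbers that can replace $cd^{-33}$ in Theorem~\ref{thm:universal}. Applying Proposition~\ref{prop:limit} in $\Z_p$ with $p\to\infty$, we obtain $cd^{-33}\leq\eta(d)=O(d^{-2})$ for $d\equiv1\pmod3$. We have not optimized the exponent $33$, and we do not know the true order of magnitude.

\begin{question}
Does $\log\eta(d)/\log d$ converge, and if so, what is its limit?
\end{question}

\end{document}
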